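\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\ensuremath{1\,||\sum w_jU_j}\xspace}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ins}{\textnormal{\textsc{Insert}}}
\newcommand{\Cross}{\textnormal{\textsc{Cross}}}

\title{Minimizing the Weighted Number of Tardy Jobs\\ in Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

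\begin{document}
\maketitle

\begin{abstract}
In the \Prob problem, $n$ jobs share a single machine, and we wish to minimize
the total weight of the jobs that miss their due dates. Lawler and Moore solved
it in $O(nd_{\max})$ time, where $d_{\max}$ is the largest due date. Hermelin,
Molter, and Shabtay obtained $\Ot(n+d_{\#}d_{\max}^2)$ time for $d_{\#}$
distinct due dates, and Jansen, Schumacher, and Wambsganz recently improved this
to $\Ot(n+d_{\max}^2)$. All three bounds are at least quadratic when
$n\approx d_{\max}$. The last paper asks whether a truly subquadratic algorithm
for $(\max,+)$-convolution would lead to one for \Prob.

We show that it does. If vectors of length $N$ can be convolved in
$\Ot(N^{2-\eps})$ time, then \Prob can be solved in
\[
\Ot\big(n+n^{\delta}d_{\max}^{2-2\delta}\big)
\]
time, where $\delta=\eps/42$. Since the recent work of Alman and Vassilevska
Williams, such convolution algorithms are known to exist. We therefore obtain,
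unconditionally, a randomized algorithm for \Prob whose running time is bounded
both by $\Ot((n+d_{\max})^{2-\delta})$ and by
$\Ot(n+d_{\#}^{\delta}d_{\max}^{2-\delta})$, for a constant $\delta>0$. Our
reduction is deterministic. It rests on a score that is easy to compute for each
job, and that limits which jobs with similar due dates can be early together in
a canonical optimal schedule.
\end{abstract}

\section{Introduction}

An instance of the scheduling problem \Prob is a set $J=\{1,\ldots,n\}$ of jobs.
Job $j$ comes with three positive integers: a \emph{processing time} $p_j$, a
\emph{weight} $w_j$, and a \emph{due date} $d_j$. One machine executes the jobs
one after another, starting at time $0$. A job that completes by its due date is
\emph{early}, and any other job is \emph{tardy}. The task is to order the jobs
so that the tardy ones have the least possible total weight. We write $d_{\max}$
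and $p_{\max}$ for the largest due date and processing time, and $d_{\#}$ for
the number of distinct due dates.

The problem appears on Karp's list of NP-complete problems~\cite{Karp}, and it
contains Knapsack as the case $d_{\#}=1$. Its standard solution is a dynamic
program that spends $O(d_{\max})$ time on each job.

\begin{theorem}[\cite{LM}]\label{thm:LM}
\Prob has an $O(nd_{\max})$-time algorithm.
\end{theorem}

Hermelin, Molter, and Shabtay~\cite{HMS} gave an algorithm running in
$\Ot(n+d_{\#}d_{\max}^2)$ time,\footnote{The notation $\Ot$ hides factors
polylogarithmic in $n$, $d_{\max}$, and the numbers in the input.} and asked
whether the factor $d_{\#}$ can be removed. Jansen, Schumacher, and Wambsganz
showed that it can.

\begin{theorem}[\cite{JSW}]\label{thm:JSW}
\Prob has an $\Ot(n+d_{\max}^2)$-time algorithm.
\end{theorem}

In terms of $n$ and $d_{\max}$, these two theorems are the state of the art.
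When $n=\Theta(d_{\max})$, both give quadratic time, as was already known in
1969. This paper is about the following question:
\begin{quote}
Can \Prob be solved in $\Ot((n+d_{\max})^{2-\delta})$ time for some $\delta>0$?
\end{quote}

\subsection{(max,+)-convolutions}

For a single due date, the answer is tied to the following operation.

\begin{definition}
The \emph{$(\max,+)$-convolution} of two vectors $A$ and $B$, indexed from $0$,
is the vector $A\oplus B$ given by $(A\oplus B)[t]=\max_s\,(A[t-s]+B[s])$, where
$s$ ranges over the indices for which both entries exist.
\end{definition}

Cygan, Mucha, W\k{e}grzycki, and W{\l}odarczyk~\cite{CMWW} proved that Knapsack
with $n$ items and capacity $t$ can be solved in $\Ot((n+t)^{2-\delta})$ time
for some $\delta>0$ if and only if vectors of length $N$ can be convolved in
$\Ot(N^{2-\eps})$ time for some $\eps>0$; see also~\cite{KPS}. It was long
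conjectured that neither is possible, which would have meant a negative answer
to our question. Alman and Vassilevska Williams~\cite{AV} have now refuted this
conjecture. The best exponent that we know of is derived by Zhou~\cite{Zhou}
from a subsequent algorithm for 3SUM.

\begin{theorem}[\cite{AV,Zhou}]\label{thm:AV}
There is a constant $\eps>0$ such that the $(\max,+)$-convolution of two integer
vectors of length $N$ can be computed by a randomized algorithm in
$O(N^{2-\eps})$ time, up to factors polylogarithmic in $N$, in the entries, and
in the inverse of the failure probability. One may take $\eps=0.039$.
\end{theorem}

This settles the case of one due date, but not the general case. The algorithm
of~\cite{HMS} performs a convolution for every due date. With
Theorem~\ref{thm:AV} it runs in $\Ot(n+d_{\#}d_{\max}^{2-\eps})$ time, which is
subquadratic only if $d_{\#}<d_{\max}^{\eps}$. The algorithm of~\cite{JSW} uses
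no convolutions, and its authors pose as an open question whether \Prob and
$(\max,+)$-convolution are equivalent under subquadratic reductions.

\subsection{Our results}

Our main result is the missing reduction.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1$, and suppose that the $(\max,+)$-convolution of two integer
vectors of length $N$ can be computed in $\Ot(N^{2-\eps})$ time. Then \Prob can
be solved in $\Ot(n+n^{\delta}d_{\max}^{2-2\delta})$ time, where
$\delta=\eps/42$. Apart from its calls to the convolution algorithm, the
algorithm is deterministic.
\end{theorem}

The opposite reduction follows from~\cite{CMWW}, so the question of~\cite{JSW}
has a positive answer. Combining Theorems~\ref{thm:AV} and~\ref{thm:main} gives
running times that depend on no assumption.

\begin{corollary}\label{cor:main}
Let $\delta=0.0009$. There is a randomized algorithm that solves \Prob with high
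probability, and whose running time is bounded by each of the following:
\begin{itemize}
\item $\Ot(n+n^{\delta}d_{\max}^{2-2\delta})$, and in particular
      $\Ot((n+d_{\max})^{2-\delta})$;
\item $\Ot(n+d_{\#}^{\delta}d_{\max}^{2-\delta})$;
\item $\Ot(n+p_{\max}^{\delta}d_{\max}^{2-\delta})$.
\end{itemize}
\end{corollary}

The first bound is never worse than that of Theorem~\ref{thm:JSW}, and it is
polynomially better whenever $n\le d_{\max}^{2-\eta}$ for a constant $\eta>0$.
For $n\ge d_{\max}^2$, Theorem~\ref{thm:JSW} already gives near-linear time.
In the range $d_{\max}\le n\le d_{\max}^{2-\eta}$ we thus improve polynomially
on both Theorem~\ref{thm:LM} and Theorem~\ref{thm:JSW}. When $n$ is much smaller
than $d_{\max}$, Theorem~\ref{thm:LM} remains faster. We have not tried to
optimize the constant $42$.

The algorithm rounds each due date down by less than about the processing time
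of its job, and adds jobs with equal rounded due dates and similar processing
times to the dynamic program as one \emph{batch}. There are two obstacles. First,
a batch must be added in polynomially less than $d_{\max}$ time per job, even
though an optimal schedule may use many of its jobs. Second, one job of a batch
may need the time that was lost in rounding. This job must be treated
separately, and it must not be counted a second time along with its batch.

We overcome both obstacles by giving each job a \emph{score}, which measures how
densely the time around its due date is populated by heavier jobs of the same
processing time. Few jobs have a low score, so we can afford to be slow on them.
Jobs with a high score may be numerous, but an optimal schedule uses only a few
kinds of them in any one batch.

\subsection{Further related work}

Closest to our work is~\cite{JSW}, which also exchanges jobs of equal processing
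time to obtain a canonical optimal schedule, and bounds the remaining choices by
a harmonic sum. Lemmas~\ref{lem:canonical} and~\ref{lem:few} refine that
argument so that it applies on every time scale. Combining Knapsack solution
vectors by convolutions is the approach of~\cite{HMS}. Ranking the items of each
size by profit is an ingredient of Jin's Knapsack algorithm~\cite{Jin}. We also
use concave convolutions as in Axiotis and Tzamos~\cite{AT}, and color
coding~\cite{AYZ} as applied to Subset Sum by Bringmann~\cite{Bri} and to
Knapsack in~\cite{CMWW}. Chan~\cite{Chan} derandomized the latter reduction. We
can afford a cruder derandomization, by hashing modulo small primes.

For the case $w_j=p_j$, a line of work including~\cite{BFHSW,KPR} led to an
algorithm that is near-linear in the total processing time~\cite{FW}. For
Knapsack, Zhou~\cite{Zhou} obtained a running time that is truly subquadratic in
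the largest item size. For general weights, Bringmann, Hermelin, Koana, and
Shabtay~\cite{BHKS} speed up the Lawler--Moore algorithm on two or more
machines, and Heeger and Hermelin~\cite{HH} prove that \Prob is W[1]-hard in the
number of distinct processing times or weights.

\section{Algorithm Overview}\label{sec:overview}

This section describes the algorithm and derives Theorem~\ref{thm:main} from two
lemmas on its subroutines. These are proved in Sections~\ref{sec:insert}
and~\ref{sec:cross}, using the scores of Section~\ref{sec:scores}.

For a set $S$ of jobs, $p(S)$ and $w(S)$ denote its total processing time and
weight. We call $S$ \emph{feasible} if its jobs can be ordered so that all are
early. It is classical that any order of non-decreasing due dates (an \emph{EDD
order}) then has this property~\cite{LM}. Subsets of feasible sets are feasible.
It suffices to compute the largest weight $\OPT$ of a feasible set, so we
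discard all jobs with $p_j>d_j$. Let $D$ be the smallest power of two exceeding
$d_{\max}$, and let $L=1+\log_2 D$.

\subsection{Preparing the instance}

\begin{lemma}\label{lem:normal}
In $\Ot(n)$ time we can lower due dates and delete jobs, without changing
$\OPT$, so that no two jobs agree in both processing time and due date. At most
$\min\{p_{\max}D,\,d_{\#}DL\}$ jobs remain, where $d_{\#}$ refers to the
original instance.
\end{lemma}

\begin{proof}
Suppose $x$ and $y$ both have processing time $p$ and due date $d$, and
$w_x\le w_y$. Lower $d_x$ to $d-p$, and delete $x$ if $d-p<p$. This preserves
$\OPT$. Indeed, a feasible set that contains $x$ but not $y$ can use $y$
instead. If it contains both, then $x$ can take the earlier of their two
positions, where it completes by time $d-p$.

To apply this rule exhaustively, consider each $p$ and each residue of the due
dates modulo $p$ separately. Scan the due dates downwards in steps of $p$, and
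keep the undecided jobs that have been reached in a heap. In each step, assign
the current due date to a job of largest weight in the heap. When the heap is
empty, jump to the next original due date, and stop once the due date is below
$p$. Every step decides a job, so this takes $O(n\log n)$ time. Afterwards there
are at most $D$ jobs of each processing time $p$, and at most $D/p$ of them stem
from any one original due date. Summing over $p$ gives both bounds.
\end{proof}

From now on, $J$ is the resulting instance and $n\le D^2$ is its size. We number
the jobs so that $w_1\le\cdots\le w_n$, and call $y$ \emph{heavier} than $x$ if
$y>x$. Our analysis follows one particular optimal schedule.

\begin{lemma}\label{lem:canonical}
There is a set $S^*$ of weight $\OPT$, and an order of $S^*$ with completion
times $C^*_j\le d_j$, that have the following property. If $x\in S^*$, and $y$
is a heavier job with $p_y=p_x$ and $d_y\ge C^*_x$, then $y\in S^*$ and
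$C^*_y>C^*_x$.
\end{lemma}

\begin{proof}
Among all sequences of early jobs of total weight $\OPT$, take one that
maximizes $\sum_j j\cdot C^*_j$. Suppose $x$ and $y$ violate the property. If
$y\notin S^*$, replace $x$ by $y$. If $y$ precedes $x$, swap them. In both cases
all jobs remain early, the weight does not decrease, and the sum increases. This
is a contradiction.
\end{proof}

If $n\le D^{2/3}$, then $nD\le n^{\delta}D^{2-2\delta}$ because $\delta\le1/4$,
and we use Theorem~\ref{thm:LM}. So assume that $n>D^{2/3}$. Let $\Delta$ be the
largest power of two with $\Delta^7\le D^2/n$, and let
$\kappa=\lceil\Delta^{\eps/6}\rceil$. We aim for a running time of
$\Ot(D^2/\kappa)=\Ot(n^{\delta}D^{2-2\delta})$. From
$\Delta^7n\le D^2$, $\Delta\le D^{4/21}$, and $\eps\le1$, we get
\begin{equation}\label{eq:par}
\begin{gathered}
\kappa^6=O(\Delta^{\eps}),\qquad \kappa^{18}=O(D^{\eps}),\qquad
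\kappa^9n=O(D^2),\\
\kappa^2\Delta^3\sqrt n=O(D),\qquad \kappa\Delta^5=O(D).
\end{gathered}
\end{equation}

\subsection{Batches}

Consider the binary tree whose root is $[0,D)$, in which each interval is split
into its two halves, and whose leaves have length $\Delta$. We identify a node
with its interval. Job $j$ is assigned to the node of length
$\max\{\Delta,2^{\lfloor\log_2p_j\rfloor}\}$ that contains $d_j$. The jobs
assigned to a node $I$ form the \emph{batch} $B_I$.

Let $I=[a,a+g)$. Every $j\in B_I$ has $d_j\ge a$ and $p_j<2g$. If $I$ is an
internal node, then also $p_j\ge g$, and hence
\begin{equation}\label{eq:start}
d_j-p_j<a\qquad\text{for all } j\in B_I.
\end{equation}
Thus every early job of an internal batch starts before $a$, and at most one of
them completes after $a$. If $Z$ is a leaf, then by Lemma~\ref{lem:normal} its
batch has at most $\Delta$ jobs of each processing time. It follows that
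$|B_Z|\le2\Delta^2$ and $p(B_Z)\le W$, where $W=2\Delta^3$.

We visit the nodes in preorder, along which their left endpoints do not
decrease. Let $J_{\prec I}$ be the union of the batches that precede $I$, and
let $J_{\preceq I}=J_{\prec I}\cup B_I$. We write $S^*_{\prec I}$ and
$S^*_{\preceq I}$ for the intersections of these sets with $S^*$. In place of
exact solution vectors, we maintain vectors that never overestimate and that
are good enough for $S^*$.

\begin{definition}
An integer vector $F=(F[t])_{t=0}^{b}$ is \emph{sound for} $A\subseteq J$ if for
every $t$ there is a feasible $S\subseteq A$ with $p(S)\le t$ and
$w(S)\ge F[t]$. It \emph{covers} a set $S$ if $p(S)>b$ or $F[p(S)]\ge w(S)$.
\end{definition}

The first subroutine adds a batch, or a part of it, to such a vector.

\begin{lemma}\label{lem:insert}
Let $I=[a,a+g)$ be a node, let $A\subseteq B_I$, and let $F=(F[t])_{t=0}^b$ with
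$b\le a$. There is a procedure $\Ins(F,A)$ that returns a vector $F'$ of the
same length such that:
\begin{itemize}
\item[(i)] if $F$ is sound for a set $A'$ disjoint from $A$, then $F'$ is sound
for $A'\cup A$;
\item[(ii)] if $F$ covers a set $S$ disjoint from $A$, then $F'$ covers
$S\cup(S^*\cap A)$.
\end{itemize}
Its running time is at most a bound $c_I$ that depends only on the node, and
$\sum_Ic_I=\Ot(D^2/\kappa^3)$.
\end{lemma}

The second subroutine deals with the one job of an internal batch that may
complete after the left endpoint of its node. It writes its results into tables.
Each leaf $Z=[\tau,\tau+\Delta)$ owns the following entries.
\begin{itemize}
\item $Q[t]$ for $\tau<t\le\tau+\Delta$, initially $0$. A value $v$ is
\emph{valid} for this entry if some feasible $S\subseteq J_{\preceq Z}$ has
$p(S)\le t$ and $w(S)\ge v$.
\item $P_d[x]$ for $\tau<d<\tau+\Delta$ and $\max\{0,\tau-W\}\le x\le d$,
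initially $-\infty$. A finite value $v$ is \emph{valid} for this entry if there
are $R\subseteq J_{\prec Z}$ and $j\in R$ such that $R\setminus\{j\}$ is
feasible, $d_j=d$, $d-p_j<\tau$, $p(R)\le x$, and $w(R)\ge v$.
\end{itemize}
To \emph{raise} an entry to $v$ means to replace it by the larger of $v$ and its
current value.

\begin{lemma}\label{lem:cross}
Let $I=[a,a+g)$ be an internal node, and let $F=(F[t])_{t=0}^a$ be sound for
$J_{\prec I}$ and cover $S^*_{\prec I}$. There is a procedure $\Cross(I,F)$ that
raises table entries to valid values only, and gives the following guarantee.
Suppose $S^*\cap B_I$ is non-empty, and let $d^*$ be its largest due date. Then,
after the call, every leaf $Z=[\tau,\tau+\Delta)\subseteq I$ satisfies:
\begin{itemize}
\item[(a)] if $d^*\ge\tau+\Delta$ and $t=p(S^*_{\preceq Z})$ lies in
$(\tau,\tau+\Delta]$, then $Q[t]\ge w(S^*_{\preceq Z})$;
\item[(b)] if $\tau<d^*<\tau+\Delta$ and $x=p(S^*_{\prec Z})$ lies in
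$[\tau-W,d^*]$, then $P_{d^*}[x]\ge w(S^*_{\prec Z})$.
\end{itemize}
One call for each internal node takes $\Ot(D^2/\kappa)$ time in total.
\end{lemma}

\subsection{The algorithm}

Algorithm~\ref{alg:main} inserts the batches into a vector $F$ one at a time. At
each leaf it also extends $F$ by $\Delta$ entries. To compute these, it runs the
Lawler--Moore recurrence on the batch of the leaf within a short window, once
for each vector $P_d$. Entries that have not been defined are read as $-\infty$.

\begin{algorithm}[t]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Input An instance prepared as above.
\Output The value $\OPT$.
\State Let $F$ consist of the single entry $F[0]=0$, and initialize the tables.
\For{each node $I$ in preorder}
  \If{$I$ is internal}
    \State Call $\Cross(I,F)$, and then set $F=\Ins(F,B_I)$.
  \Else{ (write $I=[\tau,\tau+\Delta)$)}
    \State Set $P_\tau[x]=F[x]$ for $\max\{0,\tau-W\}\le x\le\tau$.
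    \For{$d=\tau,\ldots,\tau+\Delta-1$}\label{line:pass}
      \State Set $V[x]=P_d[x]$ for $\tau-W\le x\le\tau+\Delta$.
      \For{each $y\in B_I$ in EDD order}
        \For{$t=\max\{d,d_y\}$ down to $\tau-W+p_y$}
          \State Raise $V[t]$ to $V[t-p_y]+w_y$.
        \EndFor
      \EndFor
      \State Raise $Q[t]$ to $V[t]$ for $\tau<t\le\tau+\Delta$.\label{line:raise}
    \EndFor
    \State Set $F=\Ins(F,B_I)$, and append $Q[\tau+1],\ldots,Q[\tau+\Delta]$ to $F$.
  \EndIf
\EndFor
\State \textbf{return} $\max_tF[t]$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns $\OPT$.
\end{lemma}

\begin{proof}
We show by induction that after node $I$ is processed, $F$ is sound for
$J_{\preceq I}$, $F$ covers $S^*_{\preceq I}$, and all finite table entries are
valid. Note that whenever a node is reached, the last index of $F$ is the left
endpoint of that node. At the end, $F$ is then sound for $J$ and covers $S^*$.
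Its last index is $D>p(S^*)$, so the lemma follows.

The initial vector is sound for the empty set and covers it. For an internal
node, the inductive step is given by Lemmas~\ref{lem:insert}
and~\ref{lem:cross}. For a leaf $Z=[\tau,\tau+\Delta)$, Lemma~\ref{lem:insert}
takes care of the entries up to $\tau$, and we must consider the appended ones.
Call an iteration of line~\ref{line:pass} a \emph{pass}. For $Y\subseteq B_Z$
and $y\in Y$, let $Y_{\le y}$ be the jobs of $Y$ up to and including $y$ in the
order used by the algorithm. At the end of pass $d$, the entry $V[t]$ is the
maximum of $P_d[x]+w(Y)$ over all $x\ge\tau-W$ and $Y\subseteq B_Z$ with
$x+p(Y)=t$ and
\begin{equation}\label{eq:pass}
x+p(Y_{\le y})\le\max\{d,d_y\}\qquad\text{for all }y\in Y.
\end{equation}

\emph{Soundness.} We show that the values in line~\ref{line:raise} are valid.
Take $x$ and $Y$ as above, with $P_d[x]$ finite. If $d=\tau$, schedule a
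feasible set that witnesses $F[x]$, followed by $Y$. All jobs are early
by~\eqref{eq:pass}. If $d>\tau$, let $R$ and $j$ witness $P_d[x]$, and let
$Y_1=\{y\in Y:d_y\le d\}$. Then $x+p(Y_1)\le d$. Schedule $R\setminus\{j\}$,
then $Y_1$, then $j$, and then the rest of $Y$. Job $j$ completes by time $d$.
Hence $Y_1$ completes by time $d-p_j<\tau$, and is early. The rest of $Y$ is
early by~\eqref{eq:pass}.

\emph{Covering.} Let $S=S^*_{\preceq Z}$, $R=S^*_{\prec Z}$, and
$Y=S\setminus R$, and put $t=p(S)$ and $x=p(R)$. We may assume that
$\tau<t\le\tau+\Delta$, and we must show that $Q[t]\ge w(S)$. Since
$p(Y)\le W$, we have $x\ge\tau-W$. Schedule $S$ in EDD order. Among jobs with
equal due dates, put those of $Y$ first, in the order used by the algorithm.

Suppose first that all of $R$ completes by time $\tau$. Then
$P_\tau[x]\ge w(R)$ by induction. If we move $R$ to the front, each job of $Y$
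either keeps its completion time or completes by time $\tau$. So~\eqref{eq:pass}
holds for $d=\tau$, and this pass yields $V[t]\ge w(S)$.

Otherwise the last job $j$ of $R$ completes after $\tau$. Let $I$ be the node
with $j\in B_I$. It precedes $Z$, so its left endpoint is at most $\tau$, and it
contains $d_j>\tau$. Hence $I$ is a proper ancestor of $Z$. As
$S^*\cap B_I\subseteq R$, the largest due date in $S^*\cap B_I$ is $d_j$. By
induction, $\Cross$ was called on $I$ with a vector that meets the assumptions
of Lemma~\ref{lem:cross}. If $d_j\ge\tau+\Delta$, part~(a) gives
$Q[t]\ge w(S)$. If $d_j<\tau+\Delta$, then $x\le d_j$ because $j$ is early, and
part~(b) gives $P_{d_j}[x]\ge w(R)$. For a job $y\in Y$ that precedes $j$, the
sum $x+p(Y_{\le y})$ is at most the completion time of $j$. For a job that
follows $j$, it equals the completion time of $y$. So~\eqref{eq:pass} holds for
$d=d_j$, and this pass yields $V[t]\ge w(S)$.
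\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} takes $\Ot(D^2/\kappa)$ time.
\end{lemma}

\begin{proof}
The calls to $\Ins$ and $\Cross$ stay within this bound by
Lemmas~\ref{lem:insert} and~\ref{lem:cross}. The tables have $O(D\Delta^3)$
entries. There are $D$ passes in total, and each handles $O(\Delta^2)$ jobs in a
window of length $O(\Delta^3)$. They take $O(D\Delta^5)$ time, which is
$O(D^2/\kappa)$ by~\eqref{eq:par}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
By Lemmas~\ref{lem:normal}, \ref{lem:correct}, and~\ref{lem:time}, we compute
$\OPT$ in $\Ot(n^{\delta}D^{2-2\delta})$ time after near-linear preprocessing.
Here $n$ counts only the jobs that remain after Lemma~\ref{lem:normal}. The
answer is the total weight of the original jobs minus $\OPT$. This proves the
theorem. For the corollary we use Theorem~\ref{thm:AV}, with a failure
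probability small enough for a union bound over all calls. We have
$0.039/42>0.0009$, and lowering $\delta$ only weakens the bound since
$n\le D^2$. The last two bounds of the corollary follow by substituting
$n\le d_{\#}DL$ and $n\le p_{\max}D$.
\end{proof}

\begin{remark}
For entries polynomial in the length, truly subquadratic convolution is possible
deterministically, by the $(\min,+)$-product algorithm of~\cite{AV} and the
reduction of~\cite{BCD}. All our calls are on vectors of length
$\Omega(\Delta)$. So if the weights are polynomial in $d_{\max}$ and
$n\le d_{\max}^{2-\eta}$ for a constant $\eta>0$, we also obtain a deterministic
algorithm whose running time is truly subquadratic in $d_{\max}$.
\end{remark}

\section{Scores}\label{sec:scores}

Both subroutines rely on the two lemmas of this section. The first says that low
scores are rare in the instance. The second says that high scores are rare in
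$S^*$.

\begin{definition}
Let $j\in B_I$, and let $I'$ be a node that contains $I$ (possibly $I'=I$). The
\emph{rank} $r_{I'}(j)$ is the number of jobs $y\ge j$ with $p_y=p_j$ and
$d_y\in I'$. The \emph{score} of $j$ is
\[
\lambda_j=\min_{I'\supseteq I}\ \frac{r_{I'}(j)\cdot p_j}{|I'|}.
\]
\end{definition}

The tree has at most $L$ levels. We compute all scores once, in $\Ot(n)$ time,
by sorting the jobs on each level.

\begin{lemma}\label{lem:few}
For every $\theta>0$, at most $\theta DL^2$ jobs have score at most $\theta$.
\end{lemma}

\begin{proof}
Fix a node $I'$ and a processing time $p$. The ranks in $I'$ of jobs with
processing time $p$ are distinct positive integers. So at most $\theta|I'|/p$ of
these jobs satisfy $r_{I'}(j)\cdot p/|I'|\le\theta$. Now sum over $I'$ and $p$,
using $\sum_{I'}|I'|\le DL$ and $\sum_{p<D}1/p\le L$.
\end{proof}

\begin{lemma}\label{lem:budget}
Let $I=[a,a+g)$ be a node. Let $X\subseteq S^*\cap B_I$ consist of jobs with
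pairwise distinct processing times, such that $C^*_x\le a$ for all $x\in X$.
Then $\sum_{x\in X}\lambda_x\le4L$.
\end{lemma}

\begin{proof}
For $x\in X$, let $I_x=[a',a'+g')$ be the largest node that contains $I$ and has
$a'\ge C^*_x$. It exists because $I$ qualifies, and it is not the root because
$C^*_x>0$. The left endpoint of its parent is at least $a'-g'$ and less than
$C^*_x$, so $C^*_x>a'-g'$.

The rank $r_{I_x}(x)$ counts $x$, and heavier jobs of the same processing time
whose due dates are at least $a'\ge C^*_x$. By Lemma~\ref{lem:canonical}, all of
these jobs belong to $S^*$ and complete no earlier than $x$. Their due dates lie
in $I_x$, so they complete before $a'+g'$. Since $p_x<2g\le2g'$, they are all
processed within $(a'-3g',\,a'+g')$. This interval has length $4g'$ and depends
only on $I_x$.

Different jobs of $X$ have different processing times, so their ranks count
disjoint sets of jobs. Therefore, for each node $I'\supseteq I$,
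\[
\sum_{x\in X:\,I_x=I'}\lambda_x\ \le\
\frac{1}{|I'|}\sum_{x\in X:\,I_x=I'}r_{I'}(x)\cdot p_x\ \le\ 4.
\]
At most $L$ nodes contain $I$, and the lemma follows.
\end{proof}

\section{Inserting a Batch}\label{sec:insert}

In this section we prove Lemma~\ref{lem:insert}. We split a batch into two
parts. One has few distinct processing times, and the other contains few jobs of
$S^*$. Each part allows a fast convolution.

\subsection{Marked groups}

A \emph{group} is the set of all jobs of one processing time in one batch. The
jobs of a group have distinct due dates, so a group in a node of length $g$ has
at most $g$ jobs. We \emph{mark} a group if, for some integer $m\ge1$, at least
$m$ of its jobs have score at most $m/\kappa^3$. All marks are found once, in
$\Ot(n)$ time. Let $K=5L\kappa^3$.

\begin{lemma}\label{lem:marked}
There are at most $2DL^3/\kappa^3$ marked groups. The unmarked groups of any one
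batch together contain at most $K$ jobs of $S^*$.
\end{lemma}

\begin{proof}
A group that is marked because of some $m\in[2^i,2^{i+1})$ has at least $2^i$
jobs of score at most $2^{i+1}/\kappa^3$. By Lemma~\ref{lem:few}, there are at
most $2DL^2/\kappa^3$ such groups. As $m\le D$, there are at most $L$ values of
$i$.

For the second claim, fix a node $I=[a,a+g)$. Consider an unmarked group of
$B_I$ in which exactly $m\ge1$ jobs belong to $S^*$ and have $C^*_j\le a$. One
of these $m$ jobs has score greater than $m/\kappa^3$. Choose such a job from
each such group, and apply Lemma~\ref{lem:budget}. It shows that the numbers $m$
sum to at most $4L\kappa^3$.

The remaining jobs of $S^*$ in unmarked groups complete within $(a,a+g)$. The
heaviest job of a group with processing time $p$ has rank $1$ in $I$, and hence
score at most $p/g$. So an unmarked group has $p>g/\kappa^3$, and at most
$\kappa^3$ jobs of such groups complete within $(a,a+g)$.
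\end{proof}

\subsection{The convolutions}

Marked groups are handled by the following result on step-concave vectors.

\begin{theorem}[\cite{AT}]\label{thm:AT}
Let $p\ge1$ and $v_1\ge\cdots\ge v_m\ge0$ be integers, and let
$B[s]=v_1+\cdots+v_{\min\{m,\lfloor s/p\rfloor\}}$ for $0\le s\le N$. For any
integer vector $A=(A[t])_{t=0}^N$, the entries $0,\ldots,N$ of $A\oplus B$ can
be computed in $O(N)$ time.
\end{theorem}

All other convolutions use the algorithm assumed in Theorem~\ref{thm:main},
through the next lemma. Entries equal to $-\infty$ are simulated by a
sufficiently negative integer.

\begin{lemma}\label{lem:conv}
Let $1\le\ell\le N$, and let $A$ and $B$ have length $O(N)$. In
$\Ot(N\ell^{1-\eps})$ time we can compute any $\ell$ consecutive entries of
$A\oplus B$. If $B$ has length $O(\ell)$, we can compute all of $A\oplus B$ in
this time.
\end{lemma}

\begin{proof}
Cut $A$ into $O(N/\ell)$ pieces of length $\ell$. In both cases, only $O(\ell)$
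consecutive entries of $B$ are relevant to a given piece. So one convolution of
length $O(\ell)$ per piece suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
We convolve $F$ with several vectors in turn, each time keeping only the entries
$0,\ldots,b$. For each marked group $\Gamma\subseteq B_I$, we use the vector
whose entry $s$ is the largest weight of a subset of $\Gamma\cap A$ with total
processing time at most $s$. By Theorem~\ref{thm:AT}, this takes $O(D)$ time per
group.

Let $A_0$ be the set of jobs of $A$ in unmarked groups, and let
$\ell=\min\{2gK,D\}$. For each of the first $K^2\lceil\log_2n\rceil+1$ primes
$q$, split $A_0$ into $q$ classes according to the job number modulo $q$. Each
class gives a vector with indices $0,\ldots,2g$. Its entry $s$ is the largest
weight of a single job of the class with processing time at most $s$, or $0$ if
there is none. Start from the zero vector with indices $0,\ldots,\ell$, and
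convolve it with the vectors of all $q$ classes, keeping this index range. Let
$H$ be the entrywise maximum of the results over all $q$. We finish by
convolving $F$ with $H$.

Each $H[s]$ is the weight of a subset of $A_0$ with total processing time at
most $s$. So each entry of the output has the form $F'[t]=F[t-s]+w(X)$, with
$X\subseteq A$ and $p(X)\le s$. All due dates in $X$ are at least $a\ge t$.
Hence $X$ can be appended to a feasible set that witnesses $F[t-s]$, which
proves~(i).

For~(ii), let $X_0=S^*\cap A_0$. Lemma~\ref{lem:marked} gives $|X_0|\le K$, and
so $p(X_0)\le\ell$. A non-zero difference of two job numbers has at most
$\log_2n$ prime divisors. Thus one of our primes puts the jobs of $X_0$ into
distinct classes, and $H[p(X_0)]\ge w(X_0)$. The vector of a marked group
$\Gamma$ satisfies the same inequality for $S^*\cap\Gamma\cap A$. Adding these
inequalities gives~(ii).

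We use $\Ot(K^2)$ primes, each of size $\Ot(K^2)$. So $H$ is obtained from
$\Ot(K^4)$ convolutions, each of which takes $\Ot(Kg^{2-\eps})$ time by
Lemma~\ref{lem:conv}. The last convolution takes $\Ot(DKg^{1-\eps})$ time. If
$B_I$ has $m_I$ marked groups, we may therefore set
\[
c_I=\Ot\big(Dm_I+K^2|B_I|+K^5g^{2-\eps}+DKg^{1-\eps}\big).
\]
There are $D/g$ nodes of each length $g\in[\Delta,D]$. By
Lemma~\ref{lem:marked} and~\eqref{eq:par},
\[
\sum_Ic_I=\Ot\Big(\frac{D^2}{\kappa^3}+\kappa^6n+\kappa^{15}D^{2-\eps}
+\frac{\kappa^3D^2}{\Delta^{\eps}}\Big)=\Ot\Big(\frac{D^2}{\kappa^3}\Big).\qedhere
\]
\end{proof}

\section{Crossing a Rounded Due Date}\label{sec:cross}

It remains to prove Lemma~\ref{lem:cross}. Fix an internal node $I=[a,a+g)$, a
vector $F$ as in that lemma, and an EDD order of $B_I$. If $S^*\cap B_I$ is
non-empty, let $j^*$ be its last job in this order, so that $d_{j^*}=d^*$. The
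idea is to withhold a part of $B_I$ that contains $j^*$, insert everything else,
and append the withheld jobs of $S^*$ at the end.

Call a job a \emph{core job} if its score is at most $1/\kappa$. The procedure
$\Cross(I,F)$ has two parts, depending on whether $j^*$ is a core job. Since
$j^*$ is unknown, it runs both.

\begin{lemma}\label{lem:core}
There is a procedure that raises table entries to valid values only, and that
ensures (a) and (b) of Lemma~\ref{lem:cross} if $j^*$ is a core job. Over all
internal nodes it takes $\Ot(D^2/\kappa)$ time.
\end{lemma}

\begin{lemma}\label{lem:noncore}
There is a procedure that raises table entries to valid values only, and that
ensures (a) and (b) of Lemma~\ref{lem:cross} if $j^*$ is not a core job. Over
all internal nodes it takes $\Ot(D^2/\kappa)$ time.
\end{lemma}

Table entries never decrease, so Lemma~\ref{lem:cross} follows from these two
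lemmas. We first describe what the two procedures have in common.

\subsection{Sweeps and tails}

A \emph{sweep withholding} $E\subseteq B_I$ sets $G=\Ins(F,B_I\setminus E)$, and
then sets $G=\Ins(G,B_{I'})$ for each proper descendant $I'$ of $I$ in preorder.
The vector $G$ keeps the indices $0,\ldots,a$ throughout. By
Lemma~\ref{lem:insert}, the following holds at every leaf $Z\subseteq I$:
\begin{equation}\label{eq:sweep}
\begin{aligned}
&\text{before $B_Z$ is inserted, $G$ is sound for $J_{\prec Z}\setminus E$
and covers $S^*_{\prec Z}\setminus E$;}\\
&\text{after $B_Z$ is inserted, $G$ is sound for $J_{\preceq Z}\setminus E$
and covers $S^*_{\preceq Z}\setminus E$.}
\end{aligned}
\end{equation}

A \emph{tail} is a set $T\subseteq E$ with a designated job $j\in T$. Its
\emph{due date} is $d_j$. At a leaf $Z=[\tau,\tau+\Delta)$, we use tails in two
kinds of updates.
\begin{itemize}
\item A \emph{$P$-update} is done before $B_Z$ is inserted, with one tail $T$
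whose due date $d$ satisfies $\tau<d<\tau+\Delta$. It raises $P_d[x]$ to
$G[x-p(T)]+w(T)$ for all $x$ with $\max\{p(T),\tau-W\}\le x\le d$. The index
$x-p(T)$ is less than $a$ by~\eqref{eq:start}. The update takes $O(\Delta^3)$
time.
\item A \emph{$Q$-update} is done after $B_Z$ is inserted, with a family of
tails whose due dates are at least $\tau+\Delta$. The family is given as a
vector $M=(M[s])_{s=0}^D$, where $M[s]$ is the largest weight of a tail in the
family with $p(T)=s$, or $-\infty$ if there is none. The update raises $Q[t]$ to
$(G\oplus M)[t]$ for $\tau<t\le\tau+\Delta$. By Lemma~\ref{lem:conv}, it takes
$\Ot(D\Delta^{1-\eps})$ time.
\end{itemize}

Say that a tail $T$ \emph{matches} if its due date is $d^*$,
$p(T)=p(S^*\cap E)$, and $w(T)\ge w(S^*\cap E)$.

\begin{lemma}\label{lem:update}
Suppose that \eqref{eq:sweep} holds at the time of an update at leaf $Z$. Then
the update raises entries to valid values only. If it is a $Q$-update whose
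family contains a matching tail, then (a) of Lemma~\ref{lem:cross} holds for $Z$
afterwards. If it is a $P$-update with a matching tail, then (b) holds for $Z$
afterwards.
\end{lemma}

\begin{proof}
Every new finite value is the sum of $w(T)$ and an entry of $G$, for some tail
$T$ with designated job $j$. Let $S$ be a feasible set that witnesses this entry
of $G$. By~\eqref{eq:sweep}, it is disjoint from $T\subseteq E$. We have
$p(S)+p(T)\le x\le d_j$ in a $P$-update, and
$p(S)+p(T)\le t\le\tau+\Delta\le d_j$ in a $Q$-update. Schedule $S$, then
$T\setminus\{j\}$, and then $j$. Job $j$ is early. The other jobs of $T$
complete by time $d_j-p_j$, which is less than $a$ by~\eqref{eq:start}, so they
are early too. Hence $S\cup T$ is feasible, which shows validity for $Q[t]$. As
$d_j-p_j<a\le\tau$, the set $R=S\cup T$ and the job $j$ also show validity for
$P_{d_j}[x]$.

Now let $T$ match, and let $t$ be as in~(a). Since $E\subseteq J_{\prec Z}$, the
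set $S^*_{\preceq Z}\setminus E$ has total processing time
$t-p(T)\le d_j-p_j<a$. By~\eqref{eq:sweep},
\[
(G\oplus M)[t]\ \ge\ G[t-p(T)]+w(T)\ \ge\
w(S^*_{\preceq Z}\setminus E)+w(S^*\cap E)\ =\ w(S^*_{\preceq Z}).
\]
Likewise, for $x$ as in~(b), the set $S^*_{\prec Z}\setminus E$ has total
processing time $x-p(T)\le d_j-p_j<a$, and so
$G[x-p(T)]+w(T)\ge w(S^*_{\prec Z})$.
\end{proof}

\subsection{Core jobs}

There are few core jobs, so we can spend $O(D)$ time on each of them.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We perform one sweep, in which the withheld set $E$ shrinks as we go. Initially
$E$ is the set of core jobs of $B_I$. At a leaf $Z=[\tau,\tau+\Delta)$, before
inserting $B_Z$, we go through the jobs $j\in E$ with $d_j\in Z$ in the fixed
EDD order. For each such job we do the following.
\begin{enumerate}
\item If $d_j>\tau$, perform a $P$-update with the tail $\{j\}$.
\item For $t=a$ down to $p_j$, raise $G[t]$ to $G[t-p_j]+w_j$. Then remove $j$
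from $E$.
\end{enumerate}
Since $d_j\ge a$, the second step has properties (i) and (ii) of
Lemma~\ref{lem:insert} with $A=\{j\}$. So~\eqref{eq:sweep} always holds for the
current set $E$. We then insert $B_Z$. At this point $E$ consists of the core
jobs of $B_I$ with due date at least $\tau+\Delta$. We perform a $Q$-update with
the family of all tails contained in $E$.

Suppose that $j^*$ is a core job. If $d^*\ge\tau+\Delta$, then $S^*\cap E$ with
designated job $j^*$ is a matching tail in this family. If
$\tau<d^*<\tau+\Delta$, then $S^*\cap E=\{j^*\}$ when $j^*$ is reached, by the
choice of $j^*$. So the tail $\{j^*\}$ matches. Lemma~\ref{lem:update} now gives
validity, (a), and~(b).

For $s>0$, the entry $M[s]$ at leaf $Z$ is the largest weight of a subset of $E$
with total processing time exactly $s$. We precompute these vectors for all
leaves with one run of the standard Knapsack dynamic program over the core jobs
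of $B_I$, in reverse EDD order. This takes $O(D)$ time per core job and per
leaf. Steps 1 and 2 also take $O(\Delta^3+D)=O(D)$ time per core job. By
Lemma~\ref{lem:few}, the whole instance has $\Ot(D/\kappa)$ core jobs. Finally,
each node takes part in the sweeps of at most $L$ nodes $I$. So all insertions
take $\Ot(D^2/\kappa^3)$ time, and all $Q$-updates take
$\Ot(D^2/\Delta^{\eps})$ time. By~\eqref{eq:par}, the total is
$\Ot(D^2/\kappa)$.
\end{proof}

\subsection{Non-core jobs}

The non-core jobs of $S^*\cap B_I$ have few distinct processing times. We can
therefore separate the processing time of $j^*$ from the others by hashing, and
restrict ourselves to tails that lie within one group.

For a group $\Gamma$ with processing time $p$, let $f_\Gamma$ be the number of
its jobs with score at most $4L$, and let
$\mu_\Gamma=\min\{f_\Gamma+1,\lfloor D/p\rfloor\}$. For a non-core job
$j\in\Gamma$ and $1\le m\le\mu_\Gamma$, let $T_{j,m}$ consist of $j$ and the
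$m-1$ heaviest other non-core jobs of $\Gamma$, provided that so many exist. Its
designated job is $j$. We only store its due date, total processing time, and
weight, and these are found in constant time from prefix sums.

\begin{lemma}\label{lem:tails}
The batches of all internal nodes together give rise to $\Ot(D\sqrt n)$ sets
$T_{j,m}$.
\end{lemma}

\begin{proof}
Their number is at most $\sum_\Gamma|\Gamma|\mu_\Gamma$. A group in a node of
length at most $\sqrt n$ has $|\Gamma|\le\sqrt n$. By Lemma~\ref{lem:few}, these
groups contribute at most $n+\sqrt n\sum_\Gamma f_\Gamma\le n+4DL^3\sqrt n$. A
group in a longer internal node has processing time greater than $\sqrt n$, and
so $\mu_\Gamma\le D/\sqrt n$. These groups contribute at most $D\sqrt n$.
Lastly, $n\le D\sqrt n$ because $n\le D^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noncore}]
For each of the first $4\kappa L^2+1$ primes $q$, and each
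$\rho\in\{0,\ldots,q-1\}$, we perform a sweep withholding
\[
E=\{\,j\in B_I:\ j\text{ is not a core job and }p_j\equiv\rho\pmod q\,\}.
\]
Its tails are the sets $T_{j,m}$ with $j\in E$, all of which are contained in
$E$. At a leaf $Z=[\tau,\tau+\Delta)$, we perform a $P$-update for every tail
with due date in $(\tau,\tau+\Delta)$, insert $B_Z$, and perform a $Q$-update
with all tails of due date at least $\tau+\Delta$. By Lemma~\ref{lem:update},
all values are valid, and it suffices to show that some sweep has a matching
tail when $j^*$ is not a core job.

By~\eqref{eq:start}, all but at most one of the jobs in $S^*\cap B_I$ have
$C^*_j\le a$. Non-core jobs have score greater than $1/\kappa$. So by
Lemma~\ref{lem:budget}, the non-core jobs of $S^*\cap B_I$ have at most
$4\kappa L+1$ distinct processing times, one of which is $p_{j^*}$. The
difference between $p_{j^*}$ and any of the others has fewer than $L$ prime
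divisors. Hence one of our primes $q$ divides none of these differences. In the
sweep for this $q$ and $\rho=p_{j^*}\bmod q$, the set $S^*\cap E$ contains $j^*$
and lies within the group $\Gamma$ of $j^*$.

Let $m=|S^*\cap E|$. Applied to single jobs, Lemma~\ref{lem:budget} shows that
all but at most one of these $m$ jobs have score at most $4L$. Also
$mp_{j^*}\le p(S^*)<D$. Thus $m\le\mu_\Gamma$, and the tail $T_{j^*,m}$ exists.
It has due date $d^*$, the same total processing time as $S^*\cap E$, and at
least the same weight. So it matches.

We turn to the running time. Each internal node starts $\Ot(\kappa^2)$ sweeps.
So each node takes part in $\Ot(\kappa^2)$ sweeps overall, and by
Lemma~\ref{lem:insert} all insertions take $\Ot(D^2/\kappa)$ time. In each
sweep, we precompute the vectors $M$ by scanning the leaves from right to left.
This takes constant time per tail and $O(D)$ time per leaf. There are $D/\Delta$
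leaves, so all $Q$-updates take $\Ot(\kappa^2D^2/\Delta^{\eps})$ time. Each set
$T_{j,m}$ is a tail in one sweep per prime, and causes at most one $P$-update in
that sweep. By Lemma~\ref{lem:tails}, the time spent on tails is therefore
$\Ot(\kappa\Delta^3D\sqrt n)$. By~\eqref{eq:par}, the last two bounds are also
$\Ot(D^2/\kappa)$.
\end{proof}

\section{Conclusion}

We have shown that \Prob is equivalent to $(\max,+)$-convolution under
subquadratic reductions, and hence that it can be solved in time truly
subquadratic in $n+d_{\max}$. Our saving over $d_{\max}^2$ shrinks as $n$
approaches $d_{\max}^2$. This does not happen for Knapsack, where all but
$\Ot(d_{\max})$ items can be discarded at the outset. We leave the following
question open:
\begin{quote}
Is there a $\delta>0$ such that \Prob can be solved in
$\Ot(n+d_{\max}^{2-\delta})$ time for all values of $n$?
\end{quote}
Our reduction also loses a constant factor in the saving $\eps$, whereas the
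reduction for Knapsack loses nothing. It would be interesting to know whether
this loss is necessary. Finally, the question of~\cite{JSW} whether
$\Ot(n+d_{\max}p_{\max})$ time is achievable remains open, and we do not know
whether scores can help on several machines.

\end{document}
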